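# A short proof that Lee's groups are solvable, residually 2 and non-linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Lee constructed ascending HNN extensions $H_n$ of a two-generator subgroup $G$ of $\mathrm{GL}_3(\mathbb F_2[t^{\pm1}])$. He proved that $H_n$ is solvable, that it is non-linear if $|n|>1$, and that it is residually 2 exactly when $n$ is odd. We observe that a constant change of basis makes $G$ upper triangular, and deduce each statement in a few lines of linear algebra. We also determine the exact derived length of $H_n$, and show that for $|n|>1$ it is not linear over any commutative ring.

## 1. Introduction

A group is *linear* if it embeds in $\mathrm{GL}_r(F)$ for some $r$ and some field $F$. It is *residually $p$* if every non-trivial element survives in a quotient that is a finite $p$-group.

Let $R=\mathbb F_2[t^{\pm1}]$. For an integer $k\ne0$, let $\rho_k$ be the injective endomorphism $t\mapsto t^k$ of $R$, applied to matrices entrywise. Following Lee [7], let $G\le \mathrm{GL}_3(R)$ be generated by

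$$
c=\begin{pmatrix}t&1+t&1+t\\1+t&t&1+t\\1+t&1+t&t\end{pmatrix},\qquad
d=\begin{pmatrix}t&0&0\\0&1&0\\0&0&1\end{pmatrix}.
$$

Each generator has the form $I-P+tP$, where $P$ is an idempotent matrix over $\mathbb F_2$: the all-ones matrix for $c$, and $\mathrm{diag}(1,0,0)$ for $d$. Since $(I-P+tP)^k=I-P+t^kP$, we have

$$
\rho_k(c)=c^k,\qquad \rho_k(d)=d^k. \tag{1}
$$

So $\rho_k$ maps $G$ isomorphically onto its subgroup $\langle c^k,d^k\rangle$. For $n\neq0$, form the ascending HNN extension

$$
H_n=\langle\, G,s \mid sgs^{-1}=\rho_n(g)\ \text{ for all } g\in G\,\rangle .
$$

It is generated by $c,d,s$.

**Theorem 1** (Lee [7, Theorems 1.2, 1.3, 1.5 and Corollary 1.6]). *Let $n\ne0$.*

*(a) $H_n$ is solvable. Its derived length is $4$ if $n\ne1$, and $3$ if $n=1$.*

*(b) If $|n|>1$, then $H_n$ is not linear.*

*(c) $H_n$ is residually $2$ if and only if $n$ is odd.*

*In particular, for odd $n$ with $|n|>1$, the group $H_n$ is finitely generated, non-linear, solvable and residually $2$.*

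Lee states (a) as "solvable of class 4" and proves the upper bound 4. The form above is slightly more precise.

### Previous work

Wehrfritz [12] proved that $\langle a,b,s\mid sas^{-1}=a^k,\ sbs^{-1}=b^l\rangle$ is not linear when $|k|,|l|>1$. Borisov and Sapir [1] proved that ascending HNN extensions of finitely generated linear groups are residually finite. Druţu and Sapir [3] combined these results to obtain a non-linear residually finite one-relator group. Kharlampovich, Myasnikov and Sapir [6] gave finitely presented non-linear residually finite solvable groups. The bare existence of finitely generated non-linear solvable residually $p$ groups can also be read off from classical examples (see the final remark), but those examples do not give Theorem 1.

The only earlier proof of Theorem 1 that I know is Lee's. It starts from an infinite presentation of $G\cap \mathrm{SL}_3(R)$. That presentation is derived in a long appendix from [8], which in turn rests on Cooper and Long's presentation of the image of the Burau representation of $B_4$ modulo 2 [2]. Lee reads off (a) from the presentation. For (b), he proves that $G$ is not finitely presented and applies a nilpotency criterion of Wehrfritz [12]. For (c), he computes presentations of finite quotients by the Reidemeister–Schreier process and uses a theorem of Moldavanskiĭ [10] on Baumslag–Solitar groups.

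### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no presentation of $G$ and none of the results just cited. Its starting point is that $G$ is triangular in a basis defined over $\mathbb F_2$. This gives solvability, exhibits infinitely many commuting involutions, and shows that suitable congruence quotients are 2-groups.

The method also gives the exact derived length in (a), and the following strengthening of (b). It is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *If $|n|>1$, then $H_n$ does not embed in $\mathrm{GL}_r(A)$ for any $r$ and any commutative ring $A$.*

The tools are classical. Triangular groups of the shape used below are variants of P. Hall's centre-by-metabelian example [5]. The fact that an element of infinite order conjugate to a proper power of itself rules out positive characteristic is used in [12] and in [7, Theorem 3.1]; we include the standard eigenvalue proof. The use of congruence quotients goes back to Mal'cev [9] and Platonov [11]. Our finite quotients, like Lee's, kill $d^q$ and $s^q$ for a power $q$ of 2.

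## 2. Proof of Theorem 1

As in any ascending HNN extension, $G$ embeds in $H_n$, the increasing union $K=\bigcup_{i\ge0}s^{-i}Gs^i$ is normal, and $H_n=K\rtimes\langle s\rangle$. In particular, every element of $H_n$ is conjugate to some $gs^j$ with $g\in G$ and $j\in\mathbb Z$.

### The triangular form

Let $e_1,e_2,e_3$ be the standard basis of $R^3$, and put $v=e_2+e_3$. Then $cv=dv=v$, and

$$
ce_1=(1+t)v+te_1,\qquad ce_2=(1+t)v+(1+t)e_1+e_2 .
$$

So in the basis $v,e_1,e_2$,

$$
c=\begin{pmatrix}1&1+t&1+t\\0&t&1+t\\0&0&1\end{pmatrix},\qquad
d=\begin{pmatrix}1&0&0\\0&t&0\\0&0&1\end{pmatrix}.
$$

We use this basis from now on. The change of basis is defined over $\mathbb F_2$, so each $\rho_k$ still acts entrywise. Every element of $G$ is now upper triangular, with diagonal $(1,t^i,1)$ for some $i$.

Let $U$ be the group of all matrices

$$
u(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad x,y,z\in R .
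$$

They satisfy

$$
\begin{aligned}
u(x,y,z)\,u(x',y',z')&=u(x+x',\,y+y',\,z+z'+xy'),\\
d\,u(x,y,z)\,d^{-1}&=u(t^{-1}x,\,ty,\,z).
\end{aligned}\tag{2}
$$

Put

$$
b=d^{-1}c=u(1+t,\,1+t^{-1},\,1+t),\qquad f=(1+t)(1+t^{-1})=t+t^{-1}.
$$

Then $b^2=u(0,0,f)$. Hence the elements

$$
z_k=\rho_k(b^2)=u(0,0,\,t^k+t^{-k}),\qquad k\ge1, \tag{3}
$$

are pairwise distinct commuting involutions in $G$.

### (a) Solvability

We have $G'\le U$ and $U''=1$, so $G'''=1$. Since $K$ is an increasing union of copies of $G$, also $K'''=1$. As $H_n'\le K$, the derived length of $H_n$ is at most 4.

For the exact value, consider $w=b^{-1}dbd^{-1}\in G'$. By (2),

$$
w=u(f,f,*),\qquad dwd^{-1}=u(t^{-1}f,\,tf,\,*).
$$

These two elements of $G'$ do not commute, because $tf^2\ne t^{-1}f^2$. So $G$ has derived length 3, and so does $H_1=G\times\mathbb Z$. If $n\neq1$, then $H_n'$ contains $scs^{-1}c^{-1}=c^{n-1}$ and likewise $d^{n-1}$. It therefore contains $\rho_{n-1}(G)\cong G$, and $H_n$ has derived length 4. ∎

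### (b) Non-linearity

Let $|n|>1$, and suppose that $\varphi:H_n\to\mathrm{GL}_r(F)$ is injective. We may take $F$ algebraically closed.

Suppose $\operatorname{char}F\ne2$. Then commuting involutions in $\mathrm{GL}_r(F)$ are simultaneously diagonalizable, with diagonal entries $\pm1$. So there are at most $2^r$ distinct matrices $\varphi(z_k)$, contradicting (3).

Suppose $\operatorname{char}F=2$. The matrix $D=\varphi(d)$ is conjugate to $D^n$. If $\lambda$ is an eigenvalue of $D$, then so are $\lambda^n,\lambda^{n^2},\dots$. Two of these coincide, so $\lambda$ is a root of unity, because $|n|>1$. Hence $D^m=I+N$ for some $m\ge1$ and some nilpotent $N$. Then $D^{2^rm}=I+N^{2^r}=I$. This is a contradiction, since $d$ has infinite order. ∎

### (c) The residual property

Suppose $n$ is even. For every $i\ge0$, the element $d$ is conjugate to $d^{n^i}$. In any given finite 2-group quotient, $d^{n^i}$ has trivial image for large $i$. So $d$ dies in every such quotient, and $H_n$ is not residually 2.

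Suppose $n$ is odd. Let $q$ be a power of 2, and let $R_q=R/(t^q-1)$, a ring with $2^q$ elements. The upper triangular matrices over $R_q$ with diagonal of the form $(1,t^i,1)$ form a group of order $q\cdot2^{3q}$. So the image $G_q$ of $G$ in $\mathrm{GL}_3(R_q)$ is a finite 2-group.

By Euler's theorem, $n^q\equiv1\pmod q$. Thus $t\mapsto t^n$ defines an automorphism of $R_q$ whose $q$-th power is the identity. By (1), it induces an automorphism $\sigma$ of $G_q$ with $\sigma^q=1$. The assignment

$$
\pi_q:H_n\longrightarrow G_q\rtimes_\sigma\mathbb Z/q\mathbb Z,\qquad g\mapsto(\bar g,0),\quad s\mapsto(I,1),
$$

respects the defining relations of $H_n$. So it is a homomorphism to a finite 2-group.

Let $1\ne h\in H_n$. After conjugating, we may assume $h=gs^j$ with $g\in G$, so that $\pi_q(h)=(\bar g,\ j\bmod q)$. If $j\ne0$, this is non-trivial for $q>|j|$. If $j=0$, then $g-I$ has a non-zero entry. A fixed non-zero Laurent polynomial is not divisible by $t^q-1$ for large $q$, so $\bar g\ne I$ for large $q$. Hence $H_n$ is residually 2. ∎

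This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

We use the following standard facts. A finitely generated commutative ring is Noetherian. A commutative Noetherian ring has finitely many idempotents and finitely many minimal primes, and the intersection of its minimal primes is a nilpotent ideal.

Suppose $\varphi:H_n\to\mathrm{GL}_r(A)$ is injective. Since $H_n$ is finitely generated, we may assume that $A$ is a finitely generated ring. Then the kernel $T$ of $A\to A[1/2]$ is a finitely generated ideal, so $2^eT=0$ for some $e\ge1$. If $2^ea\in T$, then $a\in T$, and so $2^ea=0$. Thus $T\cap2^eA=0$, and $A$ embeds in $A_1\times A_2$, where

$$
A_1=A[1/2],\qquad A_2=A/2^eA .
$$

Both rings are Noetherian; we allow either to be zero. Let $\varphi_i:H_n\to\mathrm{GL}_r(A_i)$ be the induced representations. The pair $(\varphi_1,\varphi_2)$ is injective.

*Step 1: the matrices $\varphi_1(z_k)$ take only finitely many values.* They generate a commutative $A_1$-subalgebra of the matrix algebra $M_r(A_1)$. This subalgebra is a finitely generated $A_1$-module, hence a Noetherian ring. Each $\frac12(I+\varphi_1(z_k))$ is one of its finitely many idempotents.

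*Step 2: $\varphi_2(c^m)=\varphi_2(d^m)=I$ for some $m\ge1$.* Let $\mathfrak a$ be the intersection of the minimal primes of $A_2$. It is nilpotent and contains 2. For each minimal prime $\mathfrak p$, the domain $A_2/\mathfrak p$ embeds in an algebraically closed field of characteristic 2. Both $c$ and $d$ are conjugate to their $n$-th powers, so by the eigenvalue argument in (b), their images over this field have finite order. Hence, for some $m\ge1$,

$$
\varphi_2(c^m)\equiv\varphi_2(d^m)\equiv I\pmod{\mathfrak a}.
$$

If $X\equiv I\pmod{\mathfrak a^i}$ with $i\ge1$, then $X^2\equiv I\pmod{\mathfrak a^{i+1}}$, because $2\in\mathfrak a$. Multiplying $m$ by a large power of 2 completes this step.

By Step 2, $\varphi_2$ kills $\rho_m(G)=\langle c^m,d^m\rangle$. This subgroup contains the infinitely many distinct elements $z_{mk}=\rho_m(z_k)$, $k\ge1$. By Step 1, two of them also have the same image under $\varphi_1$. This contradicts the injectivity of $(\varphi_1,\varphi_2)$. ∎

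**Remark.** If one only wants some finitely generated non-linear solvable residually $p$ group, classical examples suffice, and I claim no novelty for them. A free solvable group of rank 2 and derived length 3 is residually $p$ by Gruenberg [4], and is well known to be non-linear.

One can also use the familiar conflict between characteristics for metabelian groups (compare the introduction of [13]). Take

$$
(\mathbb Z/p\mathbb Z\wr\mathbb Z)\times BS(1,p+1).
$$

The factors are the groups of affine maps $x\mapsto t^ix+a$ of $\mathbb F_p[t^{\pm1}]$ and $x\mapsto(p+1)^ix+a$ of $\mathbb Z[1/(p+1)]$. Reducing modulo $t^q-1$ and modulo $q$ respectively, for powers $q$ of $p$, shows that both are residually $p$. As in (b), the infinite elementary abelian $p$-subgroup of the first factor excludes every characteristic other than $p$. In the second factor, $x\mapsto x+1$ has infinite order and is conjugate to its $(p+1)$-st power, which excludes characteristic $p$.

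This product does, however, embed in $\mathrm{GL}_2(\mathbb F_p(t)\times\mathbb Q)$. Theorem 2 shows that Lee's groups are non-linear in a stronger sense.
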